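\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PJ}{\mathcal{P}^J}
\newcommand{\Ptp}{\mathcal{P}^J_{>0}}
\newcommand{\Ptnn}{\mathcal{P}^J_{\ge0}}
\newcommand{\Gtp}{G_{>0}}
\newcommand{\Ttp}{T_{>0}}
\newcommand{\Utp}{U_{>0}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title{An elementary proof that $(G/P)_{\ge 0}$ is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

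\begin{document}

\begin{abstract}
We give a short proof, uniform in all types, of the theorem of Galashin, Karp, and Lam that Lusztig's totally nonnegative part of a partial flag variety is a closed ball. It assumes nothing about total positivity except that it is well defined.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a simply connected semisimple algebraic group $G$, split over $\RR$, whose simple roots are indexed by a set $I$. Each $J\subset I$ determines a real partial flag variety $\PJ$. Inside it, Lusztig~\cite{Lus94} singled out a \emph{totally positive part} $\Ptp$ and its closure $\Ptnn$, the \emph{totally nonnegative part}. The purpose of this note is to give an elementary proof of the following theorem of Galashin, Karp, and Lam~\cite{GKL19}.

\begin{thm}\label{main}
Let $N:=\dim\PJ$. There is a homeomorphism from $\Ptnn$ onto the closed unit ball in $\RR^N$, and it takes $\Ptp$ onto the open unit ball.
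\end{thm}

The contractibility of $\Ptnn$ goes back to Lusztig~\cite[\S4.4]{Lus98a}, who used the flow of the sum of the Chevalley generators. The proof in~\cite{GKL19} controls this flow through the positivity of the canonical basis and Perron--Frobenius theory, applies a general lemma on contractive flows from~\cite{GKL22b}, and reaches the non-simply-laced groups by folding. Theorem~\ref{main} also follows from the regularity of the cell decomposition of $\Ptnn$~\cite{GKL22a,BH24}, whose proofs use the generalized Poincar\'e conjecture. The work closest to ours is that of Guichard and Wienhard~\cite[Theorem~1.7]{GW26}. They give a simpler proof than~\cite{GKL19}, valid in the wider setting of $\Theta$-positivity, in which the principal $\mathfrak{sl}_2$ takes the place of the canonical basis. Their paper builds on the theory of positive semigroups, positive configurations of flags, and nested diamonds developed in~\cite{GW22,GLW21}; see~\cite[\S\S1--2]{GW26}.

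We owe the idea of contracting along a flow to~\cite{Lus98a,GKL19}, and the use of the principal $\SL_2$ to~\cite{GW26}. Our contribution is to show that neither body of supporting theory is needed. The one fact about total positivity that we quote is that its definition does not depend on a choice of reduced word. From there the proof has three short steps. The set $\Gtp$ is open and preserves $\Ptp$, which by itself forces it to move $\Ptnn$ into $\Ptp$. A count of factors in the Bruhat decomposition shows that the principal $\SL_2$ sends matrices with positive entries into $\Gtp$. Two identities between $2\times2$ matrices then exhibit $\Ptnn$ as a star-shaped body in an explicit chart, and rescaling each ray makes it round.

\section{Preliminaries}

\noindent This section fixes notation and lists everything that we quote. Algebraic groups are identified with their real points, in the Euclidean topology.

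\subsection{Pinnings}

Choose Chevalley generators $e_i,f_i,h_i=[e_i,f_i]$ ($i\in I$) for the Lie algebra $\gfr$ of $G$, and put $x_i(t):=\exp(te_i)$ and $y_i(t):=\exp(tf_i)$. They determine a split maximal torus $T$, opposite Borel subgroups $B^\pm=TU^\pm$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee:\RR^*\to T$, and simple reflections $s_i$. Write $w_0$ for the longest element of the Weyl group and $\ell=\dim U^\pm$ for its length. Exchanging $e_i$ with $f_i$ exchanges $U^+$ with $U^-$, so we prove statements about $U^\pm$ for $U^+$ only.

Let $P_J^+$ be the parabolic subgroup generated by $B^+$ and the $y_j(t)$ with $j\in J$. Then $\PJ\cong G/P_J^+$ is the compact manifold of conjugates of $P_J^+$. We denote its base point $P^+_J$ by $o$, and the action of $G$ by $g\cdot p$. Let $\Phi^J$ be the set of positive roots outside the span of $\{\alpha_j:j\in J\}$, so that $|\Phi^J|=N$, and choose a root vector $f_\alpha$ of weight $-\alpha$ for each $\alpha\in\Phi^J$.

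We use three textbook facts; see, e.g.,~\cite[Chapter~8]{Spr98}.
\begin{enumerate}
\item[(A)] Multiplication $U^-\times T\times U^+\to G$ is an open embedding. The \emph{big cell} $\Omega:=U^-\cdot o$ is open in $\PJ$, and $z\mapsto\exp\bigl(\sum_{\alpha\in\Phi^J}z_\alpha f_\alpha\bigr)\cdot o$ is a homeomorphism $\RR^N\to\Omega$.
\item[(B)] A product $x_{j_1}(t_1)\cdots x_{j_m}(t_m)$ lies in $B^-wB^-$ for a unique Weyl group element $w$, whose length is at most $m$. If $s_{j_1}\cdots s_{j_m}$ is reduced and no $t_k$ is zero, then $w=s_{j_1}\cdots s_{j_m}$.
\item[(C)] We have $\gamma y_j(b)=y_j(b/\alpha_j(\gamma))\gamma$ for $\gamma\in T$. The elements $x_i(a)$ and $y_j(b)$ commute for $i\ne j$, while
\[
x_i(a)\,y_i(b)=y_i\Bigl(\frac{b}{1+ab}\Bigr)\,\alpha_i^\vee(1+ab)\,x_i\Bigl(\frac{a}{1+ab}\Bigr)\qquad\text{if }1+ab\neq0.
\]
\end{enumerate}

\subsection{Total positivity}

For a reduced word $\bi=(i_1,\dots,i_\ell)$ of $w_0$ and $\bt\in\RR^\ell$, put $x_\bi(\bt):=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)$, and define $y_\bi(\bt)$ in the same way. With $\Ttp$ the identity component of $T$, set
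\[
\Utp^+:=x_\bi(\RR_{>0}^\ell),\qquad \Utp^-:=y_\bi(\RR_{>0}^\ell),\qquad \Gtp:=\Utp^-\Ttp\Utp^+.
\]
These sets do not depend on $\bi$~\cite[\S\S2.7--2.9]{Lus94}; this comes down to identities in rank two, which are written out in~\cite[\S3]{BZ97}. Since $\bi$ can be chosen to begin with any given $i\in I$, it follows that
\begin{equation}\label{eq:absorb}
x_i(a)\,\Utp^+\subset\Utp^+\quad\text{and}\quad y_i(a)\,\Utp^-\subset\Utp^-\qquad\text{for }a\ge0.
\end{equation}

In the complete flag variety $\B:=\mathcal{P}^\emptyset$, Lusztig takes $\B_{>0}:=\Utp^-\cdot B^+$ and its closure $\B_{\ge0}$. He defines $\Ptp$ and $\Ptnn$ as their images under the projection $\B\to\PJ$. As $\B$ is compact, this amounts to
\[
\Ptp=\Utp^-\cdot o=\Gtp\cdot o,\qquad \Ptnn=\overline{\Ptp}.
\]

\begin{example}\label{ex:flag}
For $G=\SL_3(\RR)$ with its usual pinning, a point of $\B$ is a line inside a plane in $\RR^3$. It belongs to $\B_{\ge0}$ exactly when the line has a spanning vector with weak signs $(+,+,+)$ and the plane has a normal vector with weak signs $(+,-,+)$; see~\cite[Example~1]{GKL19}.
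\end{example}

\subsection{The principal \texorpdfstring{$\SL_2$}{SL2}}

Let $h=\sum_{i\in I}m_ih_i$ be the sum of the positive coroots. Then $m_i>0$ and $\alpha_i(h)=2$ for all $i$. The elements
\[
e:=\sum_{i\in I}\sqrt{m_i}\,e_i,\qquad f:=\sum_{i\in I}\sqrt{m_i}\,f_i
\]
therefore satisfy $[h,e]=2e$, $[h,f]=-2f$, and $[e,f]=h$. This is the principal triple of Kostant~\cite{Kos59}. It integrates to a homomorphism $\varphi:\SL_2(\RR)\to G$ with
\[
\varphi\mat1t01=\exp(te),\qquad \varphi\mat10t1=\exp(tf),\qquad \varphi\mat{a}00{a^{-1}}=\exp((\log a)h)\quad(a>0).
\]

\subsection{Star-shaped sets}

The following lemma is the classical argument with the Minkowski functional.

\begin{lem}\label{lem:star}
Let $Q\subset\RR^N$ be nonempty, bounded, and open, with $r\overline Q\subset Q$ for all $0<r<1$. Then some homeomorphism of $\RR^N$ takes $Q$ and $\overline Q$ onto the open and closed unit balls.
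\end{lem}

\begin{proof}
Letting $r\to0$ gives $0\in\overline Q$, so $0=\frac12\cdot 0\in Q$. Hence $\nu(z):=\inf\{t>0:z\in tQ\}$ is positively homogeneous, and $\nu(z)/\|z\|$ lies between two positive constants for $z\ne0$. Since $Q$ is open and $rQ\subset Q$ for $0<r<1$, we have $\{\nu<1\}=Q$. Thus $\nu(z)\le1$ if and only if $rz\in Q$ for all $0<r<1$, that is, $\{\nu\le1\}=\overline Q$. By homogeneity, $\{\nu<t\}$ is open and $\{\nu\le t\}$ is closed for every $t>0$, so $\nu$ is continuous. The required map is $z\mapsto\nu(z)z/\|z\|$, with inverse $z\mapsto\|z\|z/\nu(z)$, both extended by $0\mapsto0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\noindent We prove two positivity lemmas in Sections~\ref{sec:action} and~\ref{sec:positive}, and combine them in Section~\ref{sec:chart}.

\begin{rmk}
The statements of both lemmas are known. For Lemma~\ref{lem:action}, see~\cite[Proposition~2.2]{Lus98b} and~\cite[\S3]{GKL19}, where the inclusion is obtained from the canonical basis. The neighborhood argument that we use instead is a standard device for semigroups with nonempty interior, as in the theory of control sets~\cite{ST95}. Lemma~\ref{lem:positive} follows from~\cite[Proposition~5.9]{Lus94}, and the parametrization and closure arguments below should be compared with~\cite[\S\S2.7, 4.2]{Lus94}. We prove both lemmas in full.
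\end{rmk}

\subsection{The action of \texorpdfstring{$\Gtp$}{G>0}}\label{sec:action}

\begin{lem}\label{lem:action}
The set $\Ptp$ is open in $\PJ$, and $\Gtp\cdot\Ptnn\subset\Ptp$.
\end{lem}

\begin{proof}
First, $\Gtp$ is open. Indeed, suppose that $x_\bi(\bt)=x_\bi(\bt')$ for distinct $\bt,\bt'\in\RR_{>0}^\ell$, and let $k$ be the first index with $t_k\ne t'_k$. Then
\[
x_{i_k}(t_k-t_k')\,x_{i_{k+1}}(t_{k+1})\cdots x_{i_\ell}(t_\ell)=x_{i_{k+1}}(t'_{k+1})\cdots x_{i_\ell}(t'_\ell),
\]
which contradicts~(B). So $x_\bi$ is injective on $\RR_{>0}^\ell$, and $\Utp^\pm$ is open in $U^\pm$ by invariance of domain. By~(A), $\Gtp$ is open in $G$. The orbit maps $g\mapsto g\cdot p$ of a transitive Lie group action are open, so $\Ptp=\Gtp\cdot o$ is open as well.

Second, $\Gtp$ preserves $\Ptp$. The $y_i(a)$ with $a\ge0$ preserve it by~\eqref{eq:absorb}. Now take $\gamma\in\Ttp$ and $a\ge0$. For $b>0$, the relations~(C) give
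\[
\gamma x_i(a)\,y_j(b)=y_j(b')\,\gamma'x_i(a')\qquad\text{with }b'>0,\ \gamma'\in\Ttp,\ a'\ge0.
\]
Applying this $\ell$ times yields $\gamma x_i(a)\Utp^-\subset\Utp^-B^+$. Since $B^+$ fixes $o$, the element $\gamma x_i(a)$ preserves $\Ptp$. Every element of $\Gtp$ is a product of elements of these two kinds.

Finally, let $g\in\Gtp$ and $p\in\Ptnn$. The set $(\Gtp)^{-1}g\cdot p$ is open and contains $p$, so it contains some $q\in\Ptp$. Then $g\cdot p\in\Gtp\cdot q\subset\Ptp$.
\end{proof}

\subsection{Matrices with positive entries}\label{sec:positive}

\begin{lem}\label{lem:positive}
If all four entries of $M\in\SL_2(\RR)$ are positive, then $\varphi(M)\in\Gtp$.
\end{lem}

\begin{proof}
Since
\[
M=\mat abcd=\mat10{c/a}1\mat a00{a^{-1}}\mat1{b/a}01,
\]
it suffices, by the symmetry between $U^+$ and $U^-$, to show that $u:=\exp(te)$ lies in $\Utp^+$ for $t>0$.

The closure of $\Utp^+$ contains $1$, so by~\eqref{eq:absorb} it contains every product of elements $x_i(a)$ with $a\ge0$. The Lie product formula
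\[
u=\lim_{n\to\infty}\Bigl(\prod_{i\in I}x_i\bigl(t\sqrt{m_i}/n\bigr)\Bigr)^{n}
\]
shows that it contains $u$. Write $u=\lim x_\bi(\bt^{(n)})$ with $\bt^{(n)}\in\RR_{>0}^\ell$. The $e_i$ form a basis of the abelianization of $\operatorname{Lie}U^+$, so there is a continuous homomorphism $\chi:U^+\to(\RR,+)$ with $\chi(x_i(a))=a$ for all $i$ and $a$. The coordinates of $\bt^{(n)}$ are positive and their sum tends to $\chi(u)$, so they are bounded. Passing to a subsequence gives $u=x_\bi(\bt)$ with $\bt\in\RR_{\ge0}^\ell$.

It remains to see that no $t_k$ is zero. Apply $\varphi$ to
\[
\mat1t01=\mat10{t^{-1}}1\mat0t{-t^{-1}}0\mat10{t^{-1}}1.
\]
We get $u\in U^-\dot wU^-$, where the image $\dot w$ of the middle factor satisfies $\Ad(\dot w)h=-h$. As $h$ is regular and dominant, $\dot w$ normalizes $T$ and represents $w_0$. By~(B), $u$ is not a product of fewer than $\ell$ elements $x_i(a)$. Hence $\bt\in\RR_{>0}^\ell$.
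\end{proof}

\subsection{A star-shaped chart}\label{sec:chart}

For $r>0$, put
\[
\delta_r:=\varphi\mat{r^{-1}}00r\in T,\qquad \kappa:=\varphi\left(\frac1{\sqrt2}\mat11{-1}1\right).
\]
The element $\delta_r$ fixes $o$, and $\Ad(\delta_r)f_\alpha=r^{\alpha(h)}f_\alpha$, where $\alpha(h)>0$ for every $\alpha\in\Phi^J$. By~(A), the formula
\[
\psi(z):=\exp\Bigl(\sum_{\alpha\in\Phi^J}\sgn(z_\alpha)\,|z_\alpha|^{\alpha(h)}f_\alpha\Bigr)\cdot o
\]
therefore defines a homeomorphism $\psi:\RR^N\to\Omega$ with $\psi(rz)=\delta_r\cdot\psi(z)$.

Multiplying $2\times2$ matrices, we find
\[
\kappa=\exp(-2f)\,\varphi\left(\frac1{\sqrt2}\mat1113\right),\qquad
\delta_r\kappa=\kappa\,\varphi\left(\frac12\mat{r^{-1}+r}{r^{-1}-r}{r^{-1}-r}{r^{-1}+r}\right).
\]
For $0<r<1$, both of these matrices have determinant $1$ and positive entries. Lemmas~\ref{lem:action} and~\ref{lem:positive} thus give
\begin{equation}\label{eq:inclusions}
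\kappa\cdot\Ptnn\subset\exp(-2f)\cdot\Ptp\subset\Omega,\qquad \delta_r\kappa\cdot\Ptnn\subset\kappa\cdot\Ptp.
\end{equation}
Let $Q:=\psi^{-1}(\kappa\cdot\Ptp)$. By the first half of~\eqref{eq:inclusions}, the map $p\mapsto\psi^{-1}(\kappa\cdot p)$ embeds the compact space $\Ptnn$ in $\RR^N$. Its image is $\overline Q$, so $Q$ is bounded, and $Q$ is open by Lemma~\ref{lem:action}. The second half of~\eqref{eq:inclusions} says that $r\overline Q\subset Q$ for $0<r<1$. Theorem~\ref{main} now follows from Lemma~\ref{lem:star}.\qed

\begin{example}
Return to Example~\ref{ex:flag}, where $m_1=m_2=2$. We have $\kappa$ as below, and we parametrize $\Omega$ by the flags $u(a,b,c)\cdot o$:
\[
\kappa=\frac12\begin{bmatrix}1&\sqrt2&1\\-\sqrt2&0&\sqrt2\\1&-\sqrt2&1\end{bmatrix},\qquad
u(a,b,c):=\begin{bmatrix}1&0&0\\\sqrt2\,a&1&0\\ab+c&\sqrt2\,b&1\end{bmatrix}.
\]
In these coordinates, $\kappa\cdot\B_{\ge0}$ is the region
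\[
2|a|-1\le ab+c\le1,\qquad 2|b|-1\le ab-c\le1.
\]
The element $\delta_r$ acts by $(a,b,c)\mapsto(r^2a,r^2b,r^4c)$. For $0<r<1$ it makes all four inequalities strict, as~\eqref{eq:inclusions} predicts.
\end{example}

\begin{thebibliography}{GKL22b}

\bibitem[BH24]{BH24}
H.~Bao and X.~He.
Product structure and regularity theorem for totally nonnegative flag varieties.
\emph{Invent. Math.}, 237:1--47, 2024.

\bibitem[BZ97]{BZ97}
A.~Berenstein and A.~Zelevinsky.
Total positivity in Schubert varieties.
\emph{Comment. Math. Helv.}, 72:128--166, 1997.

\bibitem[GKL19]{GKL19}
P.~Galashin, S.~N. Karp, and T.~Lam.
The totally nonnegative part of $G/P$ is a ball.
\emph{Adv. Math.}, 351:614--620, 2019. arXiv:1801.08953.

\bibitem[GKL22a]{GKL22a}
P.~Galashin, S.~N. Karp, and T.~Lam.
Regularity theorem for totally nonnegative flag varieties.
\emph{J. Amer. Math. Soc.}, 35:513--579, 2022.

\bibitem[GKL22b]{GKL22b}
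P.~Galashin, S.~N. Karp, and T.~Lam.
The totally nonnegative Grassmannian is a ball.
\emph{Adv. Math.}, 397:108123, 2022.

\bibitem[GLW21]{GLW21}
O.~Guichard, F.~Labourie, and A.~Wienhard.
Positivity and representations of surface groups.
arXiv:2106.14584, 2021.

\bibitem[GW22]{GW22}
O.~Guichard and A.~Wienhard.
Generalizing Lusztig's total positivity.
arXiv:2208.10114, 2022.

\bibitem[GW26]{GW26}
O.~Guichard and A.~Wienhard.
Generalizing Lusztig's total positivity II: geometric properties.
arXiv:2606.10761, 2026.

\bibitem[Kos59]{Kos59}
B.~Kostant.
The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group.
\emph{Amer. J. Math.}, 81:973--1032, 1959.

\bibitem[Lus94]{Lus94}
G.~Lusztig.
Total positivity in reductive groups.
In \emph{Lie theory and geometry}, Progr. Math. 123, pages 531--568. Birkh\"auser, 1994.

\bibitem[Lus98a]{Lus98a}
G.~Lusztig.
Introduction to total positivity.
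In \emph{Positivity in Lie theory: open problems}, de Gruyter Exp. Math. 26, pages 133--145. de Gruyter, 1998.

\bibitem[Lus98b]{Lus98b}
G.~Lusztig.
Total positivity in partial flag manifolds.
\emph{Represent. Theory}, 2:70--78, 1998.

\bibitem[Spr98]{Spr98}
T.~A. Springer.
\emph{Linear algebraic groups}, second edition.
Birkh\"auser, 1998.

\bibitem[ST95]{ST95}
L.~A.~B. San Martin and P.~A. Tonelli.
Semigroup actions on homogeneous spaces.
\emph{Semigroup Forum}, 50:59--88, 1995.

\end{thebibliography}

\end{document}
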